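\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{ass}{Assumption}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tD}{\mathtt D(\lambda)}
\newcommand{\tg}{\mathtt g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\im}{\mathrm i}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal regularity for the resonant normal form]{The optimal loss of regularity in the resonant normal form of infinite dimensional holomorphic vector fields}
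\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider holomorphic vector fields on weighted sequence spaces, near a fixed point whose eigenvalues are separated and $(\gamma,\tau)$-Diophantine modulo resonances. Let $\Sigma$ be the zero set of the monomial constants of motion of the linear part. We prove that formal linearizability on $\Sigma$ implies analytic normalization to every order along $\Sigma$, once the weight is multiplied by $|j|^{\kappa\log_2|j|}$ with $\kappa>2\tau$. For every $\tau>1/2$ this is false when $\kappa=2\tau$. The result replaces the Gevrey loss in a theorem of Massetti, Procesi and Stolovitch by the optimal one, and removes their restrictions on the resonances.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how much regularity is needed to construct, through a resonant fixed point of an infinite dimensional vector field, an invariant analytic set carrying linear dynamics. Let $x=(x_k)_{k\in I}$ and
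\[
W=\tD+U,\qquad \tD=\sum_{k\in I}\lambda_kx_k\partial_{x_k},
\]
where $U$ is holomorphic and vanishes to second order at $0$. The Poincar\'e--Dulac normalization of $W$ diverges in general \cite{Br}. One may still ask whether it converges on the common zero set $\Sigma$ of the nonconstant monomials conserved by $\tD$.

\smallskip
\emph{Finite dimension.} Stolovitch \cite{St} proved that it does under Bruno's condition when all resonances are diagonal, that is, of the form $x^Qx_k\partial_{x_k}$. More recently Mart\'in-Vega and Panazzolo \cite{MP} proved that Bruno's invariant variety is analytic for logarithmic vector fields.

\smallskip
\emph{Infinite dimension.} Building on \cite{PS}, Massetti, Procesi and Stolovitch \cite{MPS} treated momentum preserving vector fields on the $\ell^2$ space with Gevrey weight $\jap k e^{s\sqrt{\jap k}}$. They assume that $\lambda$ is superlinear and Diophantine in the sense of Bourgain \cite{Bo}, and that the resonances are generated in bounded degree. They also assume that $U$ is diagonal resonant below a certain degree $\mathtt M_*$. Their Theorem~1 then normalizes $W$ to second order along $\Sigma$, on any Gevrey space of index $s'>s$. Thus the weight is multiplied by $e^{(s'-s)\sqrt{|k|}}$.

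In the related problem of full dimensional KAM tori, Cong \cite{Co} showed that Bourgain's condition is compatible with the weights $\exp(c\ln^\sigma|k|)$, $\sigma>2$; see also \cite{Wu}. Tong and Li \cite{TL} point to $\sigma=2$ as the next case to investigate. They also construct Diophantine frequencies for which tori with polynomial decay, in a bounded range of exponents, do not persist. For the problem of \cite{MPS} we find the exact threshold, including the constant.

\begin{itemize}
\item If $\lambda$ is $(\gamma,\tau)$-Diophantine, it suffices to multiply the weight by $\jap k^{\kappa\log_2\jap k}$ with $\kappa>2\tau$ (Theorem \ref{main}). The initial weight is arbitrary.
\item The value $\kappa=2\tau$ does not suffice (Theorem \ref{sharp}). For $\tau=1$ the counterexample satisfies every hypothesis of \cite{MPS}. In particular no finite loss of derivatives suffices.
\item The resonances are arbitrary, and the normalization holds to every order along $\Sigma$. The only hypothesis on the normal form is formal linearizability on $\Sigma$, which is necessary.
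\item The Diophantine condition can be replaced by a Bruno condition adapted to the loss that one accepts (Theorem \ref{bruno}).
\end{itemize}
Optimality refers to the class of Diophantine frequencies. An individual $\lambda$ may allow a smaller loss.

The following rough count explains the constant. A variable of index $j$ can contribute a factor $|j|^{2\tau}$ to an inverse divisor on about $\log_2|j|$ dyadic scales. If terms are removed in increasing order of size, a bracket carries the divisor of its smaller factor only, which halves the total. Resonances can square each divisor, which doubles it again.

Counting divisors by scales goes back to Siegel and Bruno; for Lie series see \cite{GLS}. From \cite{MPS} we keep the majorant norms and the triangular treatment of the homological equation. Our weighting of terms by their order along $\Sigma$ plays the role of the rescaling of the actions in KAM theory. The control of the two highest modes follows an idea of \cite{Bo}. Random frequencies with prescribed divisors on disjoint blocks appear in \cite{TL,YL}. In our counterexample the blocks are linked into long chains, along which the divisors accumulate.

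\section{Vector fields, weights and resonances}

\subsection{Functional setting}
Let $I=\Z\times\{\pm\}$. For $k=(j,\sigma)$ put $\fm_k=\sigma j$, $|k|=|j|$ and $\jap k=\max(1,|k|)$. A function $f$ on $[0,\infty)$ is identified with the sequence $(f(|k|))_{k\in I}$.

A \emph{monomial} is a vector field $\xi=x^q\partial_{x_k}$, also written $(q,k)$, with
\[
q\in\N^I_\fin,\qquad |q|:=\sum_h q_h\ge2,\qquad \fm\cdot q=\fm_k .
\]
For $\psi\in\C^I$ we set
\[
\psi[\xi]:=\psi\cdot q-\psi_k .
\]
Thus $\deg\xi:=1[\xi]\ge1$ is the degree and $\lambda[\xi]$ is the divisor. The monomial is \emph{resonant} if $\lambda[\xi]=0$. We denote by $j_1\ge\dots\ge j_{|q|}$ the numbers $|h|$, each $h\in I$ being counted $q_h$ times. Note that $|k|\le\sum_l j_l$.

A real sequence $\psi$ is \emph{admissible} if $\psi[\xi]\ge0$ for all monomials. Nondecreasing subadditive functions are admissible.

A \emph{formal field} is a series $Y=\sum_\xi Y_\xi\,\xi$. Its majorant is $\underline Y=\sum|Y_\xi|\,\xi$, and a \emph{part} of $Y$ is a subseries. Given any weight $w:I\to(0,\infty)$, let $\tg_w$ be the Hilbert space with norm $|x|_w^2=\sum w_k^2|x_k|^2$. Let $\cV_w$ be the space of formal fields whose majorant is a bounded map from some ball of $\tg_w$ to $\tg_w$. All balls are centered at $0$. With $w$ fixed, put
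\[
\|Y\|_\psi:=\sup\{|\underline Y(x)|_{we^\psi}:\ |x|_{we^\psi}\le1\}.
\]
Adding a constant $\rho$ to $\psi$ amounts to passing to the radius $e^{-\rho}$. Rescaling the variables gives
\begin{equation}\label{scaling}
\|Y\|_\psi=\Big\|\sum e^{-\psi[\xi]}Y_\xi\,\xi\Big\|_0 .
\end{equation}
Hence the norm is a monotone function of the numbers $e^{-\psi[\xi]}|Y_\xi|$, and it does not increase when an admissible sequence is added to $\psi$. Also $\|Y\|_{\psi+\rho}\le e^{-\rho}\|Y\|_\psi$ for $\rho\ge0$.

\begin{lemma}[Comparison of weights]\label{weights}
Let $f:[0,\infty)\to\R$ be locally bounded. Suppose that for large $y$ it is locally Lipschitz, with $0\le yf'(y)\le\frac23f(y)$ almost everywhere. Then
\[
f[\xi]\ge\tfrac13\sum_{l\ge2}f(j_l)-C\deg\xi .
\]
In particular $f+C'$ is admissible for some constant $C'$, and $\cV_w\subset\cV_{we^f}$.
\end{lemma}
The proof is in Appendix \ref{app}.

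\subsection{Lie derivatives and flows}
If $q'_k\ge1$, substituting $(q,k)$ into $(q',k')$ gives the monomial $(q+q'-e_k,k')$. A \emph{product} of two monomials is the result of substituting either one into the other. The numbers $\psi[\xi]$ add under products. A set $\cA$ of monomials is an \emph{ideal} if it contains every product with a factor in $\cA$. We write $\cA^2$ for the set of products of two elements of $\cA$.

Put $\partial_FY=\mathrm dY\cdot F$ and $\ad_FY=[F,Y]=\partial_FY-\partial_YF$. Their monomials are products of a monomial of $F$ and one of $Y$. Since $\fm$ has finite fibers, each coefficient of a bracket or of a composition is a finite sum. The operator $L_\lambda=[\tD,\cdot\,]$ multiplies $\xi$ by $\lambda[\xi]$.

For $\phi=\id+h$, with $h$ a formal field, $\phi^*W=W'$ means $\mathrm d\phi\cdot W'=W\circ\phi$ as power series. The formal time one flow $\Phi_F$ of $F$ satisfies
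\[
\phi\circ\Phi_F=\sum_{i\ge0}\frac{\partial_F^i\phi}{i!},\qquad \Phi_F^*W=\sum_{i\ge0}\frac{\ad_F^iW}{i!}.
\]
If $G$ is a part of $U$ without resonant monomials and $F=L_\lambda^{-1}G$, then
\begin{equation}\label{lie}
\Phi_F^*(\tD+U)=\tD+U-G+B,\qquad B=\sum_{i\ge1}\frac1{i!}\ad_F^i\Big(U-\frac G{i+1}\Big).
\end{equation}

\begin{lemma}[Cauchy estimates]\label{cauchy}
For $0<\delta\le1$ we have $\|\partial_FY\|_{\psi+\delta}\le2\delta^{-1}\|F\|_\psi\|Y\|_\psi$, and
\[
\tfrac1{i!}\|\partial_F^iY\|_{\psi+\delta},\ \tfrac1{i!}\|\ad_F^iY\|_{\psi+\delta}\ \le\ (4e\delta^{-1}\|F\|_\psi)^i\|Y\|_\psi .
\]
The bounds for $\partial_F$ also hold with a map $\id+h$ in place of $Y$.
\end{lemma}
\begin{proof}
We use the norm of $\tg_{we^\psi}$. Let $x$ have nonnegative entries and $|x|\le e^{-\delta}$. Then $v=\underline F(x)$ satisfies $|v|\le e^{-\delta}\|F\|_\psi$. Componentwise, $s\,\mathrm d\underline Y(x)v\le\underline Y(x+sv)$ for $s>0$. Taking $s|v|=1-e^{-\delta}\ge\delta/2$ gives the first bound. For the others, apply it $i$ times with loss $\delta/i$.
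\end{proof}

\subsection{Assumptions on the frequencies}
Throughout the paper $\lambda_k\ne0$ for all $k$.

\begin{ass}[Separation]\label{sep}
There are $K_0,\beta>0$ such that $|\lambda_k|\le K_0\jap k^{K_0}$ for all $k$, and
\[
|\lambda_h-\lambda_k|+|\fm_h-\fm_k|\ge K_0^{-1}\max(\jap h,\jap k)^\beta
\]
whenever the left side is not zero.
\end{ass}

This follows from Assumption 2 of \cite{MPS}. That assumption requires $|\lambda_k-\jap k^\alpha e^{\im\varphi_k}|\le\frac12$ with $\alpha>1$, and $|e^{\im\varphi_h}-e^{\im\varphi_k}|\ge c>0$ when $\fm_h=\fm_k$ and $\lambda_h\neq\lambda_k$. Indeed, a nonzero left side is then at least $\max(\jap h,\jap k)^{\alpha-1}-1$ if $\jap h\ne\jap k$, and at least $\min(\jap k,c\jap k^\alpha-1)$ otherwise. Finitely many pairs are handled by enlarging $K_0$.

\begin{defn}[\cite{MPS}]\label{dio}
Let $\gamma,\tau>0$. We call $\lambda$ \emph{$(\gamma,\tau)$-Diophantine} (modulo resonances) if
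\[
|\lambda\cdot p|\ge\gamma\prod_{i\in I}(1+p_i^2\jap i^2)^{-\tau}
\]
whenever $\lambda\cdot p\ne0$, $\fm\cdot p=0$ and $p+e_k\in\N^I_\fin$ for some $k$.
\end{defn}

\subsection{The order of a vector field along $\Sigma$}
Let
\[
\cM=\{Q\in\N^I_\fin\setminus\{0\}:\ \lambda\cdot Q=\fm\cdot Q=0\},\qquad \Sigma=\{x:\ x^Q=0\ \ \forall Q\in\cM\}.
\]
Let $\nu(q)$ be the largest $i\ge0$ such that $q\ge Q_1+\dots+Q_i$ for some $Q_1,\dots,Q_i\in\cM$. We put $\nu(q,k)=\nu(q)$, and denote by $\cI_m$ the formal fields all of whose monomials have $\nu\ge m$. Thus $\cI_2$ corresponds to the space $\cI^{(2)}$ of \cite{MPS}.

The next quantity behaves better than $\nu$ under brackets. The \emph{level} of $\xi=(q,k)$ is
\[
\lev\xi:=\min\{\nu(u+q-e_k)-\nu(u):\ u\in\N^I_\fin,\ u_k\ge1\}.
\]
It is the least amount by which the derivation $\xi$ raises the order of a function along $\Sigma$.

\begin{lemma}\label{level}
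\begin{enumerate}
\item $\nu(\xi)-1\le\lev\xi\le\nu(\xi)$.
\item The level of a product is at least the sum of the levels.
\item If $\xi$ is resonant, then $\lev\xi=\nu(\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The function $\nu$ is superadditive and $\nu(u-e_k)\ge\nu(u)-1$. For the upper bound take $u=e_k$.

(2) Substitute $\xi=(q,k)$ into $\xi'=(q',k')$ and let $u_{k'}\ge1$. Then $u'=u+q'-e_{k'}$ has $u'_k\ge q'_k\ge1$. Hence
\[
\nu(u'+q-e_k)\ge\nu(u')+\lev\xi\ge\nu(u)+\lev\xi'+\lev\xi .
\]

(3) Write $q=Q_1+\dots+Q_{\nu(q)}+\bar q$ and $u=R_1+\dots+R_{\nu(u)}+\bar u$, with $Q_i,R_i\in\cM$ and $\bar q,\bar u\ge0$. Then $\fm\cdot\bar q=\fm_k$ and $\lambda\cdot\bar q=\lambda_k\ne0$, so $\bar q\ne0$. If $\bar u_k\ge1$, clearly $\nu(u+q-e_k)\ge\nu(u)+\nu(q)$. Otherwise some $R_i\ge e_k$. Then $R_i-e_k+\bar q\in\cM$, and the same inequality holds.
\end{proof}

\begin{defn}
The field $W=\tD+U$ is \emph{formally linearizable on $\Sigma$} if there is a formal map $\phi=\id+h$ such that
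\begin{equation}\label{formal}
\mathrm d\phi\cdot\tD-W\circ\phi=L_\lambda h-U\circ\phi\in\cI_1 .
\end{equation}
\end{defn}

This property passes from $W$ to any $\Phi^*W$: replacing $\phi$ by $\Phi^{-1}\circ\phi$ multiplies the left side by a matrix of power series. It holds for every $U$ if all resonant monomials have $\nu\ge1$, because \eqref{formal} can then be solved degree by degree. We use it only through the following lemma.

\begin{lemma}\label{obstruction}
Let $\tD+U$ be formally linearizable on $\Sigma$ and let $\cA$ be an ideal. Suppose that each monomial of $U$ outside $\cA$ is resonant or has $\nu\ge1$. Then each of them has $\nu\ge1$.
\end{lemma}
\begin{proof}
Call a monomial negligible if it lies in $\cA$ or has $\nu\ge1$. Write $U=R+N$, where $N$ is the negligible part, so that $R$ is resonant. Substituting a negligible monomial into any monomial gives a negligible one. By Lemma \ref{level}(3), so does substituting a resonant monomial into a negligible one. Products of resonant monomials are resonant.

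Let $h$ satisfy \eqref{formal}, and suppose that its monomials of degree $<d$ are resonant or negligible. By the rules above, up to degree $d$ the field $N\circ\phi$ is negligible and $R\circ\phi$ is a sum of resonant and negligible terms. By \eqref{formal}, the nonresonant monomials of $h$ of degree $d$ are negligible.

By induction $L_\lambda h$ and $N\circ\phi$ are negligible, hence so is $R\circ\phi$. Its terms of lowest degree are those of $R$. Therefore $R=0$.
\end{proof}

\section{Main results and examples}

For $\kappa>0$ let $\mu_\kappa$ be the weight
\[
\mu_\kappa(k):=\jap k^{\kappa\log_2\jap k}.
\]

\begin{Thm}\label{main}
Let $\lambda$ be $(\gamma,\tau)$-Diophantine and satisfy Assumption \ref{sep}. Let $w$ be any weight, let $U\in\cV_w$, and suppose that $W=\tD+U$ is formally linearizable on $\Sigma$. Let $\kappa>2\tau$ and $w'=w\mu_\kappa$. Then for every $m\ge1$ there are $h_m,Z_m,Y_m\in\cV_{w'}$ such that $\phi_m=\id+h_m$ satisfies
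\begin{equation}\label{nf}
\phi_m^*W=\tD+Z_m+Y_m,\qquad L_\lambda Z_m=0,\quad Z_m\in\cI_1,\quad Y_m\in\cI_m .
\end{equation}
Moreover:
\begin{enumerate}
\item $h_{m+1}-h_m\in\cI_m$, and the parts of $h_m$ and $Z_m$ with $\nu<m$ have bounded majorants on a ball of $\tg_{w'}$ that does not depend on $m$;
\item if the monomials of $U$ of degree $<d$ are resonant, then $h_m$ and $\phi_m^*W-W$ contain no monomial of degree $<d$.
\end{enumerate}
\end{Thm}

Each $\phi_m$ is biholomorphic near $0$ in $\tg_{w'}$. It maps $\Sigma$ to an invariant set on which $W$ is conjugate to $\tD$. Since \eqref{nf} implies \eqref{formal}, the formal hypothesis is necessary.

\begin{Thm}\label{sharp}
Let $\tau>1/2$. There are $\gamma>0$ and $V\in[-\frac12,\frac12]^\Z$ such that
\[
\lambda_{(j,\sigma)}=\im\sigma(\jap j^2+V_j)
\]
is $(\gamma,\tau)$-Diophantine, all resonances are diagonal, $\cM$ is generated by the vectors $e_{(j,+)}+e_{(j,-)}$, and the following holds.

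For every weight $w$ there are a cubic diagonal resonant field $Z\in\cV_w$ and a quintic field $X\in\cV_w$ with this property. No bounded holomorphic map $\phi(x)=x+O(|x|^2)$ from a ball of $\tg_{w\mu_{2\tau}}$ to $\tg_w$ satisfies
\[
\mathrm d\phi\cdot\tD=(\tD+Z+X)\circ\phi
\]
at the finitely supported points of $\Sigma$ near $0$.
\end{Thm}

So for $\tau>1/2$ the statement of Theorem \ref{main} holds \emph{if and only if} $\kappa>2\tau$. The next result uses neither Assumption \ref{sep} nor Definition \ref{dio}.

\begin{Thm}\label{bruno}
Let $a\in\R^I$ be such that $a-1$ is admissible, and put
\[
\Omega_n=\inf\big(\{1\}\cup\{|\lambda[\xi]|:\ \lambda[\xi]\ne0,\ a[\xi]<2^{n+1}\}\big).
\]
Assume $\sum_n2^{-n}\ln(1/\Omega_n)<\infty$. If $U\in\cV_w$ and $\tD+U$ is formally linearizable on $\Sigma$, then the conclusions of Theorem \ref{main} hold with $w'=we^{\eta a}$, for every $\eta>0$.
\end{Thm}

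The choice $a_k=1+\sqrt{\jap k}$ gives the loss of \cite{MPS} under a Bruno condition. The proof also applies to a finite set $I$ with $\fm=0$ and $a=1$, where the hypothesis is the usual Bruno condition.

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1]{MPS}. There $\tau=1$ and $U=Z+X$, where $Z$ is diagonal resonant, $X$ has degrees $\ge\mathtt M_*$, and resonant monomials of degree $\ge\mathtt M_*$ lie in $\cI_2$. Since $Z\in\cI_1$, one solves \eqref{formal} degree by degree, starting at degree $\mathtt M_*$. Taking $m=2$ and $d=\mathtt M_*$ gives $\phi_2^*W-\tD-Z\in\cI_2$. Lemma \ref{weights}, with $f=(s'-s)\sqrt{\jap y}-\ln\mu_\kappa$, gives analyticity on each Gevrey space of index $s'>s$.

For $\tau=1$ and a Gevrey weight $w$, the field of Theorem \ref{sharp} satisfies all the hypotheses of \cite{MPS}, with $\mathtt M_*=4$.
\end{remark}

\subsection{Examples}
\begin{exam}
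Let $\lambda=(2,1,\zeta_1,-\zeta_1,\zeta_2,-\zeta_2)$ with $(1,\zeta_1,\zeta_2)$ a Bruno vector. The only resonant monomial with $\nu=0$ is $x_2^2\partial_{x_1}$. So Theorem \ref{bruno} applies exactly when its coefficient in $U$ vanishes. In \cite[Example 1]{MPS}, the coefficients of $x_3x_4x_2^2\partial_{x_1}$ and $x_5x_6x_2^2\partial_{x_1}$ in the normal form must vanish too.
\end{exam}

\begin{exam}
The complexified NLS of \cite[Example 2]{MPS} has only diagonal resonances, and its nonlinearity lies in $\cV_w$ for $w_k=\jap k$. For a $(\gamma,\tau)$-Diophantine potential as in that example, Theorem \ref{main} gives the almost periodic solutions $\phi_1\big((e^{\lambda_kt}x_k)_k\big)$ for all small $x\in\Sigma\cap\tg_{w\mu_\kappa}$, $\kappa>2\tau$. Such $x$ need not belong to any Gevrey class.
\end{exam}

\begin{exam}
Assumption \ref{sep} cannot be dropped from Theorem \ref{main}. Take $\lambda_{(j,\sigma)}=\im\sigma(\jap j+V_j)$ with $V_j$ independent and uniform in $[-\frac12,\frac12]$. Almost surely $\lambda$ is $(\gamma,1)$-Diophantine for some $\gamma$, with the same resonances as in Theorem \ref{sharp}. The field $x_{(1,+)}\sum_{j\ge2}x_{(j,+)}\partial_{x_{(j+1,+)}}$ is bounded on the Gevrey spaces. Its divisors $\im(V_1+V_j-V_{j+1})$ almost surely accumulate at $0$. Hence the quadratic part of any solution of \eqref{formal} is unbounded for every weight that is nondecreasing in $|k|$.
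\end{exam}

\section{Proof of the normal form theorems}

\subsection{Small divisors and technical lemmata}
At step $n$ of the iteration, the terms still to be removed will lie in an ideal $\cA_n$. The divisors used will be larger than $e^{-t_n}$, and the weight will be $we^{\psi_n}$. The next definition lists what we need.

\begin{defn}\label{scale}
A \emph{scale} consists of
\begin{itemize}
\item ideals $\cA_0\supset\cA_1\supset\cdots$ with empty intersection, where $\cA_0$ contains all monomials;
\item numbers $0\le t_0\le t_1\le\cdots$;
\item sequences $\psi_n\in\R^I$ with $\psi_0=0$ and $\psi_{n+1}-\psi_n$ admissible, converging pointwise to some $\psi\in\R^I$, called the \emph{loss}.
\end{itemize}
We require, for some $C_0\ge0$:
\begin{enumerate}
\item[(a)] $\cA_n^2\subset\cA_{n+1}$;
\item[(b)] $|\lambda[\xi]|\ge4^ne^{-t_n}$ for all nonresonant $\xi\notin\cA_{n+1}$;
\item[(c)] if $i<n$ and $\xi\in\cA_n$, then $(\psi_n-\psi_i)[\xi]\ge t_n-t_i-C_0$. If in addition $i=0$ or $\xi\in\cA_i^2$, then $(\psi_n-\psi_i)[\xi]\ge2(t_n-t_i)-C_0$.
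\end{enumerate}
\end{defn}

In the rest of this subsection $\lambda$ is as in Theorem \ref{main}. The following two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{reduced}
There is $C$ such that, for all $M\ge2$ and all nonresonant $\xi=(q,k)$,
\[
\ln\frac1{|\lambda[\xi]|}\le2\tau\sum_{l\ge2,\ j_l\ge M}\ln(2j_l)+C\ln\jap{j_2}+CM\ln(M|q|).
\]
\end{lemma}

We now bound the right side by an additive quantity. Fix $0<\varepsilon\le1/20$ and $\theta=1+\varepsilon$. For large $s$ and a parameter $K$, put $M=s^{1-\varepsilon}$ and
\begin{gather*}
u_s(y)=\min\Big\{s,\ 2\tau y\,\frac{\ln(2\max(y,M))}{\max(y,M)}\Big\},\qquad
v_s(y)=\min\Big\{2s,\ \frac{2K^2}s\ln^2(e+y)\Big\},\\
\ell_s=u_s+v_s+s^{-1}.
\end{gather*}
The main term is $u_s$. The other two control very high indices and very high degrees.

\begin{lemma}\label{gauge}
There are $K$ and $s_0\ge2$ such that, for $s\ge s_0$:
\begin{enumerate}
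\item $\ell_s[\xi]\ge s^{-1}\deg\xi$;
\item if $\xi$ is nonresonant and $\ell_s[\xi]<2s$, then $\ln|\lambda[\xi]|^{-1}\le\ell_s[\xi]+\varepsilon s$;
\item $\ell_{s'}[\xi]\ge\theta^{-1}\ell_s[\xi]-4s(\theta-\theta^{-1})$ for $s\le s'\le\theta s$.
\end{enumerate}
Moreover $g(y)=\int_{s_0}^\infty\ell_s(y)\frac{ds}s$ is finite and nondecreasing. For $y\ge1$ it is locally Lipschitz, with
\begin{equation}\label{gprime}
0\le yg'(y)\le\frac{4\tau}{1-\varepsilon}\ln y+C .
\end{equation}
\end{lemma}

\begin{prop}\label{dioscale}
There is a scale with loss $\psi=Ag/\ln2$, where $A=(1+3\varepsilon)\theta$.
\end{prop}
\begin{proof}
Let $T_n=\frac12s_0\theta^{n-n_0}$, with the integer $n_0$ so large that $T_0\le1/s_0$. Let $S_n=\max(s_0,2T_n)$ and define
\begin{gather*}
\cA_n=\{\xi:\ \ell_s[\xi]\ge\min(2s,T_n)\ \text{ for all } s\in[s_0,S_n]\},\\
t_n=AT_n+C_1,\qquad \psi_n=A\int_{s_0}^{\max(s_0,T_n)}\ell_s\,\frac{ds}{s\ln2}.
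\end{gather*}
By Lemma \ref{gauge}(1), the $\cA_n$ are decreasing ideals, $\cA_0$ contains all monomials, and $\psi_{n+1}-\psi_n$ is admissible. The intersection of the $\cA_n$ is empty because $\ell_s\to0$ pointwise as $s\to\infty$.

(a) Let $\xi\in\cA_n^2$. On $[s_0,S_n]$ we have $\ell_s[\xi]\ge2\min(2s,T_n)\ge\min(2s,T_{n+1})$. If $S_{n+1}>S_n$, then $n\ge n_0$ and $S_n=2T_n$. For $s\in[S_n,S_{n+1}]$, Lemma \ref{gauge}(3) then gives
\[
\ell_s[\xi]\ge(10\theta^{-1}-8\theta)T_n\ge T_{n+1},
\]
since $\theta^2\le10/9$.

(b) If $\xi\notin\cA_{n+1}$, then $\ell_s[\xi]<\min(2s,T_{n+1})$ for some $s\in[s_0,S_{n+1}]$. For nonresonant $\xi$, Lemma \ref{gauge}(2) gives
\[
\ln|\lambda[\xi]|^{-1}\le(1+2\varepsilon)\theta T_n+\varepsilon s_0 .
\]
This is at most $t_n-n\ln4$ for all $n$ if $C_1$ is large.

(c) Take $C_0=4As_0$, and put $T=T_n$ and $T'=\max(T_i,s_0)$. If $T\le2s_0$ there is nothing to prove. Otherwise $t_n-t_i\le A(T-T')+As_0$ and
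\[
(\psi_n-\psi_i)[\xi]=AE,\qquad E:=\int_{T'}^T\ell_s[\xi]\frac{ds}{s\ln2}.
\]
For $\xi\in\cA_n$ we have $\ell_s[\xi]\ge\min(2s,T)\ge s$ on $[T',T]$, so $E\ge T-T'$. If $T\ge2T'$, splitting the integral at $T/2$ gives
\[
E\ge2(T/2-T')+T=2(T-T').
\]
If $T<2T'$, then $T'=T_i>s_0$, so $i\ne0$. For $\xi\in\cA_i^2$ we have $\ell_s[\xi]\ge2T'$ on $[T',2T']$. Hence
\[
E\ge2T'\log_2(T/T')\ge2(T-T'),
\]
because $\log_2z\ge z-1$ on $[1,2]$.
\end{proof}

\subsection{The KAM scheme}
We now assume only that $\lambda$ admits a scale. We shall remove all monomials of level $-1$ and $0$. Put
\[
c(\xi)=\max(0,1-\lev\xi)\in\{0,1,2\},\qquad
\|Y\|_{\chi,t}=\Big\|\sum e^{tc(\xi)}Y_\xi\,\xi\Big\|_\chi\quad(t\ge0).
\]
This norm pays in advance for $c(\xi)$ divisions by $e^{-t}$.

\begin{lemma}[Main step]\label{step}
Let $0<\delta\le1$ and $\|U\|_{\chi,t}\le1/22$. Let $G$ be a part of $U$ whose monomials satisfy $\lev\xi\le0$ and $|\lambda[\xi]|\ge\delta^{-2}e^{-t}$. Then $F$ and $B$ in \eqref{lie} satisfy
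\[
\|F\|_\chi\le\delta^2\|U\|_{\chi,t},\qquad \|B\|_{\chi+\delta,t}\le22\,\delta\,\|U\|_{\chi,t}^2 .
\]
Suppose also that all monomials of $U$ of level $\le0$ lie in an ideal $\cA$. Then each monomial of $B$ lies in $\cA$. It either lies in $\cA^2$, or is a product of a monomial of $G$ and a monomial of level $\ge1$.
\end{lemma}
\begin{proof}
Let $\widetilde F=\sum e^{t(c(\xi)-1)}|F_\xi|\,\xi$. Since $c\ge1$ on $G$,
\[
\|F\|_\chi\le\|\widetilde F\|_\chi\le\delta^2\|U\|_{\chi,t}.
\]
If $\xi''$ is a product of $\xi$ and $\xi'$ with $\lev\xi\le0$, Lemma \ref{level}(2) gives
\[
c(\xi'')\le(c(\xi)-1)+c(\xi').
\]
Therefore Lemma \ref{cauchy} holds for $\ad_F$ in the norms $\|\cdot\|_{\chi,t}$, with $\|\widetilde F\|_\chi$ in place of $\|F\|_\chi$. This yields
\[
\|B\|_{\chi+\delta,t}\le\sum_{i\ge1}(4e\delta\|U\|_{\chi,t})^i\|U\|_{\chi,t}\le22\,\delta\,\|U\|_{\chi,t}^2 .
\]

A monomial of $B$ arises from a monomial $\xi_0$ of $U$ by $i\ge1$ successive products with monomials of $G$, which lie in $\cA$. If $i\ge2$ or $\xi_0\in\cA$, both factors of the last product lie in $\cA$. Otherwise $i=1$ and $\lev\xi_0\ge1$.
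\end{proof}

\begin{lemma}[Iterative lemma]\label{iter}
Suppose that $\lambda$ admits a scale with loss $\psi$. Let $W=\tD+U$ be formally linearizable on $\Sigma$, with $\epsilon_0:=\|U\|_{0,t_0}$ small enough. Then there is $\phi=\id+h$ such that $\phi^*W=\tD+U_\infty$, all monomials of $U_\infty$ have level $\ge1$, and $\|h\|_{\psi+8}+\|U_\infty\|_{\psi+8}<\infty$.
\end{lemma}
\begin{proof}
Let $U_0=U$, $\delta_n=2^{-n}$ and $\rho_n=4(1-2^{-n})$, so that $\rho_{n+1}=\rho_n+2\delta_n$. We construct conjugate fields $\tD+U_n$ such that:
\begin{enumerate}
\item[$(1)_n$] the monomials of $U_n$ of level $\le0$ lie in $\cA_n$;
\item[$(2)_n$] $\epsilon_n:=\|U_n\|_{\psi_n+\rho_n,t_n}\le2e^{C_0}\epsilon_0$.
\end{enumerate}
Both hold for $n=0$. Assume them up to $n$.

\emph{Construction.} We apply Lemma \ref{step} twice, with $\delta=\delta_n$, $t=t_n$ and $\cA=\cA_n$. Property (b) supplies the bound on the divisors.

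First let $G'$ be the part of $U_n$ of level $-1$ outside $\cA_{n+1}$. It is nonresonant by Lemma \ref{level}(3). We obtain $U'=U_n-G'+B'$, which still satisfies $(1)_n$. The monomials of $B'$ of level $-1$ lie in $\cA_n^2$. By (a), those of $U'$ of level $-1$ lie in $\cA_{n+1}$.

Next let $G''$ be the nonresonant part of $U'$ of level $0$ outside $\cA_{n+1}$. We obtain $U_{n+1}=U'-G''+B''$. The monomials of $B''$ of level $\le0$ lie in $\cA_n^2$. So each monomial of $U_{n+1}$ outside $\cA_{n+1}$ is resonant or has level $\ge1$. By Lemmas \ref{obstruction} and \ref{level}, the resonant ones also have level $\ge1$. This proves $(1)_{n+1}$.

\emph{Estimates.} Put $B_n=\underline{B'}+\underline{B''}$. The norm of $U'$ after the first application is at most $2\epsilon_n$. Hence
\[
\|B_n\|_{\psi_n+\rho_{n+1},t_n}\le110\,\delta_n\epsilon_n^2 .
\]
Subtracting $G'$ and $G''$ only deletes monomials, so coefficientwise
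\[
\underline{U_{n+1}}\le\underline{U_0}+\sum_{i\le n}B_i .
\]
Let $\xi$ occur in $U_{n+1}$, and also in $B_i$ (or in $U_0$, in which case we take $i=0$). We claim that
\[
t_{n+1}c(\xi)-\psi_{n+1}[\xi]\le C_0+t_ic(\xi)-\psi_i[\xi].
\]
If $c(\xi)=0$ this follows from admissibility. Otherwise $\xi\in\cA_{n+1}$, and (c) applies: when $c(\xi)=2$, either $\xi$ comes from $U_0$ or $\xi\in\cA_i^2$. By \eqref{scaling},
\[
\epsilon_{n+1}\le e^{C_0}\Big(\epsilon_0+110\sum_{i\le n}2^{-i}\epsilon_i^2\Big).
\]
This gives $(2)_{n+1}$ if $\epsilon_0\le e^{-2C_0}/880$. The same bound ensures the smallness required in Lemma \ref{step}.

\emph{Convergence.} The two generators of step $n$ satisfy $\|F\|_{\psi+4}\le2\delta_n^2\epsilon_n$. Let $\Psi_n$ be the composition of the flows used before step $n$. Lemma \ref{cauchy} gives
\[
\|\Psi_{n+1}-\Psi_n\|_{\psi+4+\rho_{n+1}}\le C\delta_n\epsilon_n\|\Psi_n\|_{\psi+4+\rho_n}.
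\]
So $\Psi_n$ converges in $\|\cdot\|_{\psi+8}$ to some $\phi=\id+h$.

Step $n$ changes only coefficients indexed by $\cA_n$. Hence each coefficient of $U_n$ and of $\Psi_n$ is eventually constant, and the conjugacy passes to the limit. The limit $U_\infty$ has level $\ge1$ by $(1)_n$. Finally $\|U_\infty\|_{\psi+4}\le2e^{C_0}\epsilon_0$, by $(2)_n$ and Fatou's lemma.
\end{proof}

Each further order along $\Sigma$ requires only one homological equation.

\begin{prop}\label{higher}
Suppose that $\lambda$ admits a scale with loss $\psi$. Let $a-1$ be admissible, and suppose that for every $\eta>0$
\begin{equation}\label{hom}
|\lambda[\xi]|^{-1}\le C_\eta e^{\eta a[\xi]}\qquad\text{for all nonresonant }\xi .
\end{equation}
If $U\in\cV_w$ and $W=\tD+U$ is formally linearizable on $\Sigma$, then the conclusions of Theorem \ref{main} hold with $w'=we^{\psi+\eta a}$, for every $\eta>0$.
\end{prop}
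\begin{proof}
Multiplying $w$ by a large constant makes $\|U\|_{0,t_0}$ small. Let $\phi_1$ be given by Lemma \ref{iter}.

Suppose that $\phi_m^*W=\tD+Z_m+Y_m$, where the resonant part $Z_m$ has level $\ge1$ and the nonresonant part $Y_m$ has level $\ge m$. Suppose also that $h_m,Z_m,Y_m\in\cV_{we^{\psi+\eta a}}$ for all $\eta>0$. By \eqref{hom} and \eqref{scaling}, $F=L_\lambda^{-1}Y_m$ belongs to all these spaces. Put $\phi_{m+1}=\phi_m\circ\Phi_F$. In \eqref{lie}, with $G=Y_m$, the term $B$ has level $\ge m+1$. The Lie series converge on a smaller ball by Lemma \ref{cauchy}. Since $\nu\ge\lev$, induction gives \eqref{nf} and $h_{m+1}-h_m\in\cI_m$.

For the common ball, let $\mathcal B$ be the space of formal fields whose part with $\nu<l$ has finite norm $\|\cdot\|_{\psi+8+\eta a}$, for all $l$ and all $\eta>0$. It contains $h_1,Z_1,Y_1$. It is stable under taking parts, and under $L_\lambda^{-1}$ by \eqref{hom}. It is stable under $(F,Y)\mapsto\partial_FY$ by Lemma \ref{cauchy}, because a product with $\nu<l$ has factors with $\nu\le l$. In the Lie series above, the $i$-th term has level $\ge i-1$. So only finitely many terms contribute to the part with $\nu<l$. Hence all $h_m,Z_m,Y_m$ lie in $\mathcal B$, which proves (1).

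For (2), note that every generator, here and in Lemma \ref{iter}, consists of nonresonant monomials of the current field. By induction, all generators have degrees $\ge d$ and the field is unchanged below degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\varepsilon$ so that $2\tau A/(1-\varepsilon)<\kappa$, and take the scale of Proposition \ref{dioscale}. Let $a(y)=C_2+\ln^2\jap y$. For large $C_2$, Lemma \ref{weights} gives
\[
a[\xi]\ge\deg\xi+\tfrac13\sum_{l\ge2}\ln^2\jap{j_l}.
\]
Then \eqref{hom} follows from Lemma \ref{reduced}, with $M$ so large that $2\tau\ln(2y)\le\frac\eta6\ln^2y$ for $y\ge M$. So Proposition \ref{higher} applies.

It remains to compare the weights. Put
\[
f=\frac\kappa{\ln2}\ln^2\jap y-\psi-\eta a .
\]
For small $\eta$, \eqref{gprime} shows that $C^{-1}\ln y\le yf'(y)\le C\ln y$ for large $y$. Thus $f$ grows like $\ln^2y$, and by Lemma \ref{weights} it is admissible up to a constant. By \eqref{scaling}, all conclusions pass from $we^{\psi+\eta a}$ to $w\mu_\kappa$, with the radii reduced by a fixed factor.
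\end{proof}

\begin{proof}[Proof of Theorem \ref{bruno}]
Put $\cA_n=\{\xi:a[\xi]\ge2^n\}$, $t_n=\ln(4^n/\Omega_n)$ and
\[
\psi_n=\Big(\sum_{n_0<i\le n}2^{1-i}t_i\Big)a .
\]
Properties (a) and (b) are immediate. If $n>n_0$ and $\xi\in\cA_n$, then $(\psi_n-\psi_{n-1})[\xi]\ge2t_n$. So (c) holds with $C_0=2t_{n_0}$. The loss is $\eta'a$, with $\eta'<\eta$ when $n_0$ is large. Finally \eqref{hom} holds because $2^{-n}\ln\Omega_n\to0$. Apply Proposition \ref{higher}.
\end{proof}

\section{Proof of optimality}

\subsection{The frequencies}
For $n\in\{4,8,16,\dots\}$ and $1\le i\le2^n$ put
\[
b_{n,i}=8\big(2^n/n+\lceil i/2\rceil\big),\qquad L_{n,i}=\log_2b_{n,i}\ge n/2 .
\]
The \emph{block} $(n,i)$ consists of the sites $(-1)^i(b_{n,i}+r)$, $1\le r\le7$. The blocks are pairwise disjoint. Let $P_{n,i}\in\Z^\Z$ equal $1$ at the sites $r=1,5,6$, equal $-1$ at the sites $r=2,3,7$, and vanish elsewhere. Since $1+5+6=2+3+7$ and $1+25+36=4+9+49$,
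\begin{equation}\label{pte}
\sum_jj\,(P_{n,i})_j=\sum_jj^2(P_{n,i})_j=0 .
\end{equation}

For $0\le v\le n$, cut $\{1,\dots,2^n\}$ into consecutive intervals of length $2^v$, called \emph{$v$-runs}. Let $2^{v(i)}$ be the largest power of $2$ dividing $i$. Let $\Lambda_{n,i}$ be the sum of $L_{n,i'}$ over the $v(i)$-run ending at $i$, and put
\[
\epsilon_{n,i}=\tfrac1{20}\,2^{\,2n-12\tau\Lambda_{n,i}}\le\tfrac1{20},\qquad
\Theta(p)=\prod_{j\in\Z}(1+p_j^2\jap j^2)^{-\tau}\quad(p\in\Z^\Z_\fin).
\]
The sum $S=\sum_p\Theta(p)$ is finite because $\tau>1/2$.

\begin{lemma}\label{freq}
There are $\gamma>0$ and $V\in[-\frac12,\frac12]^\Z$ such that $\omega_j=\jap j^2+V_j$ satisfies $|\omega\cdot p|\ge\gamma\Theta(p)$ for all $p\ne0$, and the numbers
\[
d_{n,i}=\omega\cdot(P_{n,1}+\dots+P_{n,i})
\]
satisfy $|d_{n,i}|\le\epsilon_{n,i}$.
\end{lemma}
\begin{proof}
Choose $d_{n,i}$ uniformly in $[-\epsilon_{n,i},\epsilon_{n,i}]$. Choose $V_j$ uniformly in $[-\frac1{20},\frac1{20}]$ for each $j$ that is not the site $r=7$ of a block. All these choices are independent. Define the remaining $V_j$ by $V\cdot P_{n,i}=d_{n,i}-d_{n,i-1}$, where $d_{n,0}=0$. Then $|V_j|\le7/20$, and the formula for $d_{n,i}$ holds by \eqref{pte}.

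We bound the probability of the event $E_p=\{|\omega\cdot p|<\gamma\Theta(p)\}$. Write $p=p'+\sum c_{n,i}P_{n,i}$, where $p'$ vanishes at the sites $r=7$. With $c_{n,2^n+1}=0$,
\[
\omega\cdot p=\omega\cdot p'+\sum_{n,i}(c_{n,i}-c_{n,i+1})d_{n,i}.
\]
If $p'\ne0$, integrating in one $V_j$ gives $\mathbb P(E_p)\le20\gamma\Theta(p)$.

If $p'=0$, choose $n$ with $c_{n,\cdot}\ne0$. Among the $i$ with $c_{n,i}\ne c_{n,i+1}$, choose one for which $v=v(i)$ is least, and assign $p$ to $(n,i)$. Integrating in $d_{n,i}$ gives $\mathbb P(E_p)\le\gamma\Theta(p)/\epsilon_{n,i}$.

By the choice of $i$, the sequence $c_{n,\cdot}$ is constant on each $v$-run. It takes a value $c\ne0$ on the $v$-run ending at $i$ or on the next one. Since $L_{n,\cdot}$ is nondecreasing, the blocks of that run contribute to $\Theta(p)$ a factor at most $|c|^{-6}2^{-12\tau\Lambda_{n,i}}$. Sum over the two runs, over $c$, and over the other entries of $p$. The vectors assigned to $(n,i)$ then satisfy $\sum\Theta(p)\le6S\,2^{-12\tau\Lambda_{n,i}}$. Altogether
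\[
\sum_{p\ne0}\mathbb P(E_p)\le20\gamma S+120\gamma S\sum_n2^n2^{-2n},
\]
which is less than $1$ for small $\gamma$.
\end{proof}

Let $\lambda_{(j,\sigma)}=\im\sigma\omega_j$. For $p=(p_+,p_-)\in\Z^I_\fin$ we have $\lambda\cdot p=\im\,\omega\cdot(p_+-p_-)$. This vanishes only if $p_+=p_-$, so the resonances are as stated in Theorem \ref{sharp}.

For integers $a,b$ one has $1+(a-b)^2\le(1+a^2)(1+b^2)$, unless $ab=-1$, when the ratio is $5/4$. With $a=p_{+,j}\jap j$ and $b=p_{-,j}\jap j$, the exception concerns only $|j|\le1$. Hence
\[
\Theta(p_+-p_-)\ge2^{-\tau}\Theta(p_+)\Theta(p_-),
\]
and $\lambda$ is $(2^{-\tau}\gamma,\tau)$-Diophantine.

\subsection{The vector field}
\begin{proof}[Proof of Theorem \ref{sharp}]
After a diagonal change of variables we may assume $w=1$. We drop the index $n$. In block $i$, write $x_{r,\sigma}$ for the variable at site $r$ with sign $\sigma$, and put
\[
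\zeta_i=x_{1,+},\qquad \pi_i=x_{5,+}x_{6,+}x_{2,-}x_{3,-},\qquad y_i=x_{7,+},\qquad z_i=x_{7,-}.
\]
Let $\zeta_{2^n+1}$ be the variable $x_{4,+}$ of the last block. Summing over all blocks $(n,i)$, define
\[
X=\sum\zeta_i\pi_i\,\partial_{y_i},\qquad Z=\sum y_iz_i\,\zeta_{i+1}\partial_{\zeta_{i+1}} .
\]
The field $Z$ is diagonal resonant, and $X$ preserves momentum by \eqref{pte}. In $\ell^2$ we have $|\underline X(x)|\le|x|^5$ and $|\underline Z(x)|\le|x|^3$.

\emph{One Taylor coefficient.} Suppose that $\phi$ exists. Fix $n$ and restrict $\phi$ to the coordinate subspace of the $6\cdot2^n+1$ variables $\zeta_i$, $z_i$ and the factors of the $\pi_i$. It contains at most one variable per site. So it lies in $\Sigma$, and $\lambda\cdot q\ne\lambda_k$ for every $k$ and every $q$ supported there with $|q|\ge2$. Hence $\phi^{(k)}=x_k$ on this subspace whenever $Z+X$ has no $k$-th component. The equations along the chain become
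\[
(\tD-\lambda_{y_i})\phi^{y_i}=\pi_i\,\phi^{\zeta_i},\qquad
(\tD-\lambda_{\zeta_{i+1}})\phi^{\zeta_{i+1}}=z_i\,\phi^{y_i}\phi^{\zeta_{i+1}} .
\]

Put $m_i=\prod_{i'\le i}\zeta_{i'}\pi_{i'}z_{i'}$, so that $\tD m_i=\im d_im_i$. Let $A_i$ be the coefficient of $m_i\zeta_{i+1}$ in $\phi^{\zeta_{i+1}}$; then $A_0=1$. By the first equation, the coefficient of $m_i/z_i$ in $\phi^{y_i}$ is $A_{i-1}/(\im d_i)$. By the second, $\phi^{\zeta_{i+1}}-\zeta_{i+1}$ is divisible by $z_i$. Since $m_i$ is linear in $z_i$, it follows that $A_i=A_{i-1}/(\im d_i)^2$. Therefore
\begin{equation}\label{coef}
\log_2|A_{2^n}|\ge24\tau\sum_i\Lambda_i-4n2^n .
\end{equation}

\emph{Lower bound.} Let $\bar L$ be the mean of the $L_i$. We have
\[
L_i=n+2+\log_2\big(2/n+\lceil i/2\rceil2^{1-n}\big).
\]
Comparison with the integrals of $\log_2u$ and $\log_2^2u$ over $[0,1]$ gives, as $n\to\infty$,
\begin{equation}\label{means}
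\bar L=n+2-\frac1{\ln2}+o(1),\qquad 2^{-n}\sum_iL_i^2=\bar L^2+O(1).
\end{equation}
Also $L_{2^n}-L_1\le\log_2n$.

For $v<n$, the indices with $v(i)=v$ are the endpoints of the odd numbered $v$-runs. By monotonicity, the sum of $L$ over the even numbered runs exceeds its sum over the odd numbered ones by at most $2^v\log_2n$. Hence
\[
\sum_{v(i)=v}\Lambda_i\ge2^{n-1}\bar L-2^{v-1}\log_2n .
\]
Together with $\Lambda_{2^n}=2^n\bar L$ and \eqref{coef}, this gives
\[
2^{-n}\log_2|A_{2^n}|\ge12\tau(n+2)\bar L-4n-O(\ln n).
\]

\emph{Upper bound.} For some $r_0>0$ independent of $n$, the ball on which $\phi$ is bounded contains the polydisc
\[
|x_k|\le r_0\,2^{-n/2}/\mu_{2\tau}(k)
\]
of our subspace. In block $i$ we have $\log_2\mu_{2\tau}(k)=2\tau L_i^2+O(1)$. Cauchy's inequality and \eqref{means} give
\[
2^{-n}\log_2|A_{2^n}|\le12\tau\bar L^2+3n+O(1).
\]

The two bounds imply $12\tau\bar L(n+2-\bar L)\le7n+O(\ln n)$. By \eqref{means}, the left side is $(12\tau/\ln2+o(1))n$. Since $12\tau/\ln2>8$, this is a contradiction.
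\end{proof}

\begin{remark}
The field constructed for $w=1$ lies in $\cV_{\jap k^p}$ for every $p\ge0$. Each of these Sobolev spaces contains $\tg_{\mu_{2\tau}}$ continuously. So this one polynomial field is analytic on all of them and is linearizable on $\Sigma$ in none.
\end{remark}

\appendix
\section{Properties of the weights and small divisor estimates}\label{app}

\subsection{Proof of Lemma \ref{weights}}
Replace $f(y)$ by $f(\max(y,y_0))$ with $y_0$ large. This changes both sides by $O(\deg\xi)$. Now $f$ is nonnegative and nondecreasing, and $yf'\le\frac23f$ almost everywhere. In particular $f(y)/y$ is nonincreasing, so
\[
f(z+y)-f(z)\le\tfrac23f(y)\qquad\text{for }z\ge y\ge0 .
\]
Adding the $j_l$ in decreasing order gives
\[
f(|k|)\le f\Big(\sum_lj_l\Big)\le f(j_1)+\tfrac23\sum_{l\ge2}f(j_l).
\]
This is the inequality. The last assertions follow because $f$ is bounded below. \qed

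\subsection{Proof of Lemma \ref{reduced}}
We may assume $|\lambda[\xi]|\le1$. Choose $h$ with $q_h\ge1$ and $|h|=j_1$, and put $q'=q-e_h$. From
\[
\lambda[\xi]=\lambda\cdot q'+\lambda_h-\lambda_k,\qquad 0=\fm\cdot q'+\fm_h-\fm_k
\]
we get $|\lambda_h-\lambda_k|+|\fm_h-\fm_k|\le C|q|\jap{j_2}^C$. If the left side is zero, put $p=q'$. Otherwise put $p=q'+e_h-e_k$; in this case Assumption \ref{sep} gives
\begin{equation}\label{top}
\ln(2\jap h)+\ln(2\jap k)\le C\ln(|q|\jap{j_2}).
\end{equation}

In both cases $\lambda\cdot p=\lambda[\xi]$ and Definition \ref{dio} applies to $p$. There are at most $4M+2$ indices with $|i|<M$, and each has $\ln(1+p_i^2\jap i^2)\le3\ln(M|q|)$. The other indices have $\ln(1+p_i^2\jap i^2)\le2|p_i|\ln(2|i|)$. Summing these bounds, and using \eqref{top} in the second case, proves the lemma. \qed

\subsection{Proof of Lemma \ref{gauge}}
We take $s_0$ so large that $M\ge2$.

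(1) The function $u_s$ is nondecreasing and $u_s(y)/y$ is nonincreasing. The function $v_s$ is positive, nondecreasing and concave. Both are therefore subadditive, hence admissible.

(2) Let $\ell_s[\xi]<2s$. By (1), $|q|\le3s^2$. If $v_s(j_2)=2s$, then $v_s[\xi]\ge4s-2s$, which is excluded. Hence $\ln(e+j_2)<s/K$. For $K\ge4\tau$ and large $s$, it follows that $u_s(j_l)=2\tau\ln(2j_l)$ whenever $l\ge2$ and $j_l\ge M$.

Since $|k|\le|q|j_1$, we have $u_s(|k|)-u_s(j_1)\le2\tau\ln(2M|q|)$; one checks this separately for $j_1\ge M$ and $j_1<M$. Thus
\[
u_s[\xi]\ge2\tau\sum_{l\ge2,\ j_l\ge M}\ln(2j_l)-2\tau\ln(2M|q|).
\]
Lemma \ref{reduced} now gives
\[
\ln|\lambda[\xi]|^{-1}\le u_s[\xi]+Cs/K+Cs^{1-\varepsilon}\ln s ,
\]
with $C$ independent of $K$ and $s$. Since $u_s[\xi]\le\ell_s[\xi]$, it suffices to choose $K$ large and then $s_0$ large.

(3) Pointwise, $\ell_s\le4s$ and $\theta^{-1}\ell_s\le\ell_{s'}\le\theta\ell_s$. Hence $\ell_{s'}[\xi]\ge\theta^{-1}\ell_s\cdot q-\theta\,\ell_s(|k|)$, which gives the claim.

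Finally, $g$ is finite because $\ell_s(y)=O(s^{\varepsilon-1}\ln s)$ for fixed $y$. Let $y\ge1$. We have $yu_s'(y)\le2\tau$ if $M\le y$, and $yu_s'(y)\le2\tau y\ln(2M)/M$ if $M>y$. Since $ds/s=(1-\varepsilon)^{-1}dM/M$,
\[
\int_{s_0}^\infty yu_s'(y)\frac{ds}s\le\frac{2\tau}{1-\varepsilon}\big(\ln y+\ln(2y)+1\big).
\]
Next, $yv_s'(y)$ vanishes for $s<K\ln(e+y)$ and is otherwise at most $4K^2s^{-1}\ln(e+y)$. Its integral against $ds/s$ is therefore at most $4K$. By Tonelli's theorem, $g$ is locally Lipschitz for $y\ge1$ and satisfies \eqref{gprime}. \qed

\end{document}
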